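\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\k{\mathbf{k}}
\def\zz{\mathbb{Z}}
\def\qq{\mathbb{Q}}
\def\alg{\mathcal{A}}
\def\del{\partial}
\def\eps{\varepsilon}
\def\ol{\overline}
\def\HFh{\widehat{\mathit{HF}}}
\def\Bord{\operatorname{Bord}_{2,3,4}}
\def\Mor{\operatorname{Mor}_{\k}}

\begin{document}

\title{On derived local field theories and exotic smooth structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reutter showed that a four-dimensional field theory which assigns linear categories to surfaces is semisimple, and so cannot detect exotic smooth structures. Bordered and cornered Floer homology suggest using differential graded categories instead. We prove that, in characteristic zero, such a theory is still semisimple unless the algebra it assigns to the three-sphere has a nonzero nilpotent element. In particular, if that algebra is one-dimensional, as in hat Heegaard Floer theory, then the theory agrees on homeomorphic oriented four-manifolds and has bounded rank on lens spaces. The proof rests on a dichotomy for ordinary field theories without nilpotent local operators: either they are blind to exotic smooth structures, or their ranks on connected sums of copies of $S^1\times S^2$ grow factorially.
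\end{abstract}

\maketitle

\section{Introduction}

One of the aims of extended topological field theory is to compute the invariants of smooth four-manifolds from local data. Heegaard Floer theory is the natural test case. Lipshitz, Ozsv\'ath and Thurston \cite{LOT} extended its hat version to surfaces, to which they assign differential graded algebras. Douglas and Manolescu \cite{DM} proposed the nilCoxeter 2-algebra as the invariant of the circle, as a step toward a local Heegaard Floer theory. Their proposal was developed in \cite{DLM}, and the resulting structure on surfaces is now well understood through the work of Manion and Rouquier \cite{MR} and of Shende and Zhou \cite{SZ}. All of these constructions use basepoints or boundary conditions. None of them is a symmetric monoidal functor on all oriented bordisms of dimensions up to four.

For functors of that kind there are known obstructions. Unitary theories cannot distinguish $s$-cobordant four-manifolds \cite{FKNSWW}. Reutter \cite{Reutter} proved that semisimple theories cannot distinguish homeomorphic oriented four-manifolds, and that a theory is semisimple as soon as it extends to surfaces with values in ordinary algebras or linear categories; see also \cite{RSP}. The reason is that a sufficiently dualizable linear category is semisimple \cite{BDSV}. This reason disappears for differential graded categories, where the same dualizability only amounts to smoothness and properness. It is therefore reasonable to hope that differentials, which are so prominent in \cite{LOT,DM}, are what is needed to get around the obstruction. Our purpose is to show that they are not enough.

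We work over an algebraically closed field $\k$. By a \emph{field theory} we mean a symmetric monoidal functor $Z$ from the category of closed oriented 3-manifolds and smooth oriented bordisms to the category of super vector spaces over $\k$. It is \emph{derived once-extended} if it comes from a functor that also assigns dg-categories to closed surfaces and bimodules to 3-dimensional bordisms (Definition~\ref{def:derived}). If a theory extends further, to circles or to points, and has dg-categories at the level of surfaces, then it is of this kind.

Let $P_3$ be the complement of three open balls in $S^3$. The bordism $P_3\times S^1$ makes $R=Z(S^2\times S^1)$ into an algebra. Similarly, the complement of three balls in $S^4$ makes $A=Z(S^3)$ into an algebra, the \emph{algebra of local operators}. Following \cite{Reutter}, we call $Z$ \emph{semisimple} if $A$ and $R$ are semisimple. An algebra is \emph{reduced} if it has no nonzero nilpotent elements.

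\begin{theorem}\label{thm:main}
Let $Z$ be a derived once-extended field theory in characteristic zero, and suppose that $Z(S^3)$ is reduced, for example one-dimensional. Then:
\begin{enumerate}[\quad (a)]
\item $Z$ is semisimple;
\item $Z(X)=Z(X')$ whenever the closed, connected, oriented, smooth four-manifolds $X$ and $X'$ are related by an orientation-preserving homeomorphism;
\item $\dim Z(L)\le\dim Z(S^2\times S^1)$ for every lens space $L$.
\end{enumerate}
\end{theorem}

Thus a derived local theory that detects exotic smooth structures, or whose ranks on lens spaces are unbounded like those of Floer homology, must have a nilpotent local operator.

The extension to surfaces enters the proof only through an estimate. Let us say that a field theory has \emph{moderate growth} if there is a constant $C$ such that
$$\dim Z\bigl(\#^m(S^1\times S^2)\bigr)\le C^m\quad\text{for all } m\ge1.$$
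We show in Proposition~\ref{prop:growth} that derived once-extended theories have moderate growth. Theorem~\ref{thm:main} is then a consequence of the following result about ordinary field theories.

\begin{theorem}\label{thm:dichotomy}
Let $Z$ be a field theory in characteristic zero such that $Z(S^3)$ is reduced. If $Z$ has moderate growth, then it satisfies (a), (b) and (c). If it does not satisfy (b), then
$$\dim Z\bigl(\#^{2n}(S^1\times S^2)\bigr)\ge n!\quad\text{for all } n\ge1.$$
\end{theorem}

Part of the argument works in every characteristic, including the characteristic two of \cite{LOT,DM}. It shows that the basepoints of the hat theory cannot be removed by any choice of maps for the missing bordisms, or even by changing the existing maps.

\begin{corollary}\label{cor:hat}
There is no field theory $Z$ such that, for all connected $Y$, the super vector space $Z(Y)$ is isomorphic to $\HFh(Y;\k)$ up to a shift of parity. In characteristic zero, there is not even one with $\dim Z(Y)=\dim\HFh(Y;\k)$ for all connected $Y$.
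\end{corollary}

These results fall short of deciding whether a derived local theory can detect exotic smooth structures. They leave open the case in which $Z(S^3)$ has nilpotents, and the case of positive characteristic. They also do not apply to theories with basepoints or with infinite-dimensional state spaces, such as $\mathit{HF}^-$.

The method has its source in the theory of tensor categories. The notion of moderate growth, and the use of permutations to show that it forces traces of nilpotents to vanish and dimensions to be integers, come from Deligne's work \cite{Deligne1,Deligne2}; Etingof and Penneys \cite{EP} treat nilpotents in the braided case. The final positivity argument is modeled on the nonvanishing of the global dimension of a fusion category \cite{ENO}. The estimate in Proposition~\ref{prop:growth} is the one behind the finiteness of categorical entropy \cite{DHKK}. What we add is a family of four-manifolds that carries out the permutation argument inside an arbitrary field theory. One of its variants shows that the contributions to $Z(S^2\times S^2)$ are \emph{squares} of integers, so that they cannot cancel, even though the state spaces may have odd parts.

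\medskip\noindent\textbf{Outline of the paper.}
Section~\ref{sec:theories} contains the definitions, some standard reductions, and the growth estimate. In Section~\ref{sec:fillings} we construct fillings of $\#^m(S^1\times S^2)$ indexed by permutations, and compute how they pair with one another. In Section~\ref{sec:algebras} we use these pairings to determine the two algebra structures on $Z(S^2\times S^1)$. Section~\ref{sec:proofs} completes the proofs.

\section{Field theories and their growth}\label{sec:theories}

\subsection{Local operators}

All manifolds are smooth and oriented, and $\ol M$ denotes $M$ with the opposite orientation. The state spaces $Z(Y)$ are finite-dimensional, and the cylinder $Y\times[0,1]$ gives a perfect pairing between $Z(Y)$ and $Z(\ol Y)$. The algebra $A=Z(S^3)$ is a supercommutative Frobenius algebra, with unit and trace given by the four-ball.

We will use the following observation several times. A reduced, finite-dimensional, supercommutative algebra is a product of copies of $\k$, concentrated in even degree. Indeed, if the characteristic is not two, then odd elements have square zero. In characteristic two the algebra is commutative, so it is spanned by idempotents, and these are even because all squares are even.

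\begin{definition}
A field theory is \emph{normalized} if $\dim Z(S^3)=1$ and $Z(S^4)=1$.
\end{definition}

The first part of the next lemma is Sawin's decomposition \cite{Sawin}.

\begin{lemma}\label{lem:reduce}
Suppose that $Z(S^3)$ is reduced. Then there are field theories $Z_1,\dots,Z_s$ with $\dim Z_a(S^3)=1$, such that $Z(Y)=\bigoplus_aZ_a(Y)$ for connected $Y$ and $Z(W)=\sum_aZ_a(W)$ for connected bordisms $W$. For each $a$ there is $\lambda_a\in\k^\times$ such that $W\mapsto\lambda_a^{\chi(W)}Z_a(W)$ is a normalized field theory.
\end{lemma}

\begin{proof}
We can insert an element of $A$ at an interior point of a bordism, by removing a ball and evaluating on the new boundary sphere. The result depends only on the component containing the point, and two insertions in the same component multiply. Let $u_1,\dots,u_s$ be the primitive idempotents of $A$. Define $Z_a(W)$ by inserting $u_a$ in every component of $W$, and let $Z_a(Y)$ be the image of the projection $Z_a(Y\times[0,1])$. The first assertion follows from $\sum u_a=1$ and $u_au_b=0$ for $a\ne b$.

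The trace on the one-dimensional algebra $Z_a(S^3)$ is nondegenerate, so $Z_a(S^4)\neq0$. The Euler characteristic is additive under gluing along closed 3-manifolds. It remains to choose $\lambda_a$ with $\lambda_a^2Z_a(S^4)=1$.
\end{proof}

In a normalized theory, the cylinder $S^3\times[0,1]$ and the disjoint union of two balls induce the same map. Hence:
\begin{equation}\label{eq:cut}
\parbox{0.85\textwidth}{\emph{cutting a four-manifold along an embedded three-sphere, and filling in two balls, does not change the value of a normalized theory.}}
\end{equation}
The three-sphere is not required to be separating.

\subsection{Labelled spheres}\label{sec:labels}

The vector space $Z(S^2\times S^1)$ has a second algebra structure besides $R$. The rule $\Sigma\mapsto Z(S^2\times\Sigma)$ is a two-dimensional field theory, so $Z(S^2\times S^1)$ is a supercommutative Frobenius algebra. We denote this algebra by $B$, its product by juxtaposition, and its trace by $\theta$. In particular,
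\begin{equation}\label{eq:w}
Z(S^2\times S^2)=\theta(1).
\end{equation}

A \emph{labelled sphere} in a four-manifold is an orientation-preserving embedding of $S^2\times D^2$ together with an element $b\in B$. We evaluate $Z$ on a manifold with labelled spheres by removing the interior of each $S^2\times D^2$ and feeding its label into the new boundary component. Labels on parallel spheres $S^2\times\{p\}$ in a connected product $S^2\times\Sigma$ multiply. Our labels will be even, except in characteristic two, so no signs arise from their order.

A boundary component $S^2\times S^1$ can be filled by $S^2\times D^2$ in two standard ways. The \emph{product cap} is glued by the identity. The \emph{twisted cap} is glued by the Gluck twist $(x,s)\mapsto(g_sx,s)$, where $s\mapsto g_s$ generates $\pi_1SO(3)=\zz/2$. This distinction is unaffected by reparametrizing the factors $S^2$ and $S^1$ by rotations or reflections. Let $\gamma\in B$ be the even vector defined by the twisted cap. Thus a twisted cap has the same effect as a product cap labelled by $\gamma$. Two twists in one disk give an $S^2$-bundle over the disk that is trivial relative to its boundary, so
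\begin{equation}\label{eq:gamma}
\gamma^2=1.
\end{equation}

\subsection{Derived once-extended theories}

Let $\Bord$ be the symmetric monoidal bicategory of closed oriented surfaces, three-dimensional bordisms, and diffeomorphism classes of four-dimensional bordisms with corners \cite{SP}. Every 1-morphism $M$ has $\ol M$ as both a left and a right adjoint; the units and counits are obtained by bending $M\times[0,1]$.

Let $\Mor$ be the symmetric monoidal bicategory whose objects are small dg-categories over $\k$ (for example, dg-algebras), whose 1-morphisms are dg-bimodules, composed by derived tensor product, and whose 2-morphisms are maps in the derived category of bimodules. The gradings may be by $\zz$ or by $\zz/2$.

\begin{definition}\label{def:derived}
A \emph{derived once-extended field theory} is a symmetric monoidal functor $\Bord\to\Mor$.
\end{definition}

Such a functor assigns a chain complex to a closed 3-manifold $Y$. We write $Z(Y)$ for its homology, with the grading reduced modulo two. These spaces, with the maps induced by four-dimensional bordisms, form a field theory in the earlier sense.

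\begin{proposition}\label{prop:growth}
A derived once-extended field theory has moderate growth.
\end{proposition}

\begin{proof}
A bimodule with adjoints on both sides is perfect on both sides. Indeed, the functor of tensoring with it has a right adjoint that is also given by a tensor product, and so preserves direct sums. The functor therefore preserves compact objects, which are the retracts of finite cell modules \cite{Keller}. This applies to the bimodule of every three-dimensional bordism.

Let $\alg$ be the dg-category assigned to $S^2$. The bent cylinder $S^2\times[0,1]$ gives the diagonal bimodule, which is therefore a retract of a bimodule built from finitely many representable ones. Consequently, a module that is acyclic on the finitely many objects involved is acyclic. These objects generate, so after a Morita equivalence we may assume that $\alg$ is a dg-algebra.

Write $\#^m(S^1\times S^2)$ as the composite of a ball, $m$ copies of the twice-punctured $S^1\times S^2$, and another ball. Its invariant is the homology of
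$$Q\otimes_{\alg}F\otimes_{\alg}\dots\otimes_{\alg}F\otimes_{\alg}N,$$
with $m$ factors $F$. Here $N$ is perfect over $\k$, so it has finite-dimensional homology, while $F$ and $Q$ are perfect as right $\alg$-modules. Choose $C$ so that each of $F$ and $Q$ is a retract of an iterated extension of at most $C$ shifted copies of $\alg$. The long exact sequences in homology show that tensoring a left module with $F$ or $Q$ multiplies the dimension of its homology by at most $C$. Hence $\dim Z(\#^m(S^1\times S^2))\le C^{m+1}\dim H_*(N)$.
\end{proof}

\section{Fillings indexed by permutations}\label{sec:fillings}

Throughout this section $Z$ is normalized. We write $c(\pi)$ for the number of cycles of a permutation $\pi$, including fixed points.

\subsection{Braid exteriors}

View the four-ball as $D^3\times[0,1]$, and fix $m$ points $p_1,\dots,p_m$ in the interior of $D^3$. For each $\pi\in S_m$ choose a braid, that is, disjoint smooth paths $p_j(t)$ from $p_j$ to $p_{\pi(j)}$, stationary near the ends. For a fixed small $\delta$, let $E_\pi$ be the complement in $D^3\times[0,1]$ of the open $\delta$-balls around the points $p_j(t)$, for all $j$ and $t$. Its boundary consists of two parts:
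\begin{itemize}
\item a three-sphere with $2m$ balls removed, which is independent of $\pi$ and which we call $N_m$;
\item $m$ \emph{walls} $S^2\times[0,1]$, parametrized by $(x,t)\mapsto(p_j(t)+\delta x,t)$.
\end{itemize}

For $\pi,\pi'\in S_m$, the union $E=E_\pi\cup_{N_m}\ol E_{\pi'}$ is the exterior of a closed braid in
$$S^4=(D^3\times S^1)\cup(S^2\times D^2).$$
It has one boundary component for each cycle of $\pi'^{-1}\pi$. The walls parametrize each of these components as $S^2\times S^1$.

\begin{lemma}\label{lem:cap}
Let $X$ be a closed four-manifold containing $E$, with labelled spheres outside $E$. Form $X'$ by removing $E$ and attaching, for each cycle of $\pi'^{-1}\pi$, a product cap labelled by $\gamma^{\ell-1}$, where $\ell$ is the length of the cycle. Then $Z(X)=Z(X')$.
\end{lemma}

\begin{proof}
The parametrization of $\del E$ comes from the constant framing of the braid by the coordinate vectors of $D^3$. The space of ordered configurations of points in $D^3$ is simply connected. Hence, after an isotopy preserving the constant framing, the closed braid lies in $D^2\times S^1\subset S^3\subset S^4$. Its framing is then the blackboard framing in $S^3$ together with the normal vector to $S^3$. A component with $\ell$ strands is the closure of a braid whose permutation is an $\ell$-cycle, so its writhe is congruent to $\ell-1$ modulo $2$.

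In $S^4$, crossing changes are realized by isotopies of framed links. They do not change the parity of the writhe of any component. Also, two framings of a knot in $S^3$ that differ by an even number become homotopic in $S^4$. Thus the link is isotopic to a split union of unknots, where a component with $\ell$ strands has framing $\ell-1$ modulo $2$.

The exterior of an unknot in $S^4$ is a product cap if the framing is even, and a twisted cap if it is odd. So $E$ is the interior connected sum of these caps. Now apply \eqref{eq:cut} to the connected sum spheres, and use \eqref{eq:gamma}.
\end{proof}

\subsection{Fillings by surfaces}

Take $m=2n$, and name the points $p_1,\dots,p_n,q_1,\dots,q_n$. We change the parametrizations of the spheres and walls around the points $q_j$ by a fixed reflection of $S^2$. For each $j$ and each $t\in\{0,1\}$, attach to $N_{2n}$ a \emph{tube} $S^2\times[0,1]$ joining the sphere around $(p_j,t)$ to the sphere around $(q_j,t)$, using these parametrizations. Because of the reflection, the result is an oriented manifold
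$$Y_n\cong\#^{2n}(S^1\times S^2).$$

For $\sigma,\rho\in S_n$, let $E_{\sigma,\rho}$ be the braid exterior for the permutation that acts by $\sigma$ on the $p_j$ and by $\rho$ on the $q_j$. Its $2n$ walls and the $2n$ tubes fit together into $S^2\times C$, where $C$ is a closed 1-manifold with $c(\rho^{-1}\sigma)$ components. We orient $C$ upward along the walls of the $p_j$ and downward along the walls of the $q_j$. Let $\Sigma_{\sigma,\rho}$ be a disjoint union of disks with boundary $C$. Gluing along the walls, we obtain an oriented four-manifold
$$W_{\sigma,\rho}=E_{\sigma,\rho}\cup(S^2\times\Sigma_{\sigma,\rho}),\qquad\del W_{\sigma,\rho}=Y_n.$$

For $b\in B$, put the label $b$ on one sphere $S^2\times\{p\}$ over each disk of $\Sigma_{\sigma,\rho}$. This gives a vector $v_{\sigma,\rho}(b)\in Z(Y_n)$. The unlabelled manifold $\ol W_{\sigma,\rho}$ gives a linear functional $\phi_{\sigma,\rho}$ on $Z(Y_n)$.

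\begin{lemma}\label{lem:pair}
Let $\sigma,\tau\in S_n$.
\begin{enumerate}[\quad (i)]
\item If the cycles of $\tau^{-1}\sigma$ have lengths $\ell_1,\dots,\ell_r$, then
$$\phi_{\tau,\tau}\bigl(v_{\sigma,\sigma}(b)\bigr)=\theta(b^{\ell_1})\cdots\theta(b^{\ell_r}).$$
\item Suppose that $e\in B$ is an even idempotent with $eB=\k e$. Write $\gamma e=\eps e$ with $\eps=\pm1$, and choose $D\in\k^\times$ with $D^2=\theta(e)$. Then
$$\phi_{\tau,1}\bigl(v_{\sigma,1}(e)\bigr)=(\eps D)^{-n}\,D^{c(\sigma)}\,D^{c(\tau)}\,(\eps D)^{c(\tau^{-1}\sigma)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The closed manifold $W_{\sigma,\rho}\cup\ol W_{\sigma',\rho'}$ is the union of a closed braid exterior and $S^2\times\Sigma$. Here $\Sigma$ is obtained by gluing $\Sigma_{\sigma,\rho}$ to $\ol\Sigma_{\sigma',\rho'}$ along the $2n$ intervals that correspond to the tubes. By Lemma~\ref{lem:cap} we may replace the closed manifold by $S^2\times\widehat\Sigma$, where $\widehat\Sigma$ is $\Sigma$ with its boundary circles capped off, and a cap coming from a cycle of length $\ell$ has the label $\gamma^{\ell-1}$.

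In case (i), each of the two surfaces being glued consists of $n$ squares. Their union has one annulus for each cycle of $\tau^{-1}\sigma$. For a cycle of length $\ell$, the annulus carries $\ell$ labels $b$, and both of its caps have the label $\gamma^{\ell-1}$. By \eqref{eq:gamma} it contributes $\theta(b^\ell)$.

In case (ii), note first that $\theta(e)\ne0$, because the trace is nondegenerate. We have $\chi(\Sigma)=c(\sigma)+c(\tau)-2n$. The surface $\Sigma$ has $c(\tau^{-1}\sigma)$ boundary circles coming from the $p_j$, and $n$ boundary circles coming from the $q_j$. The latter correspond to cycles of length one. Therefore
$$\chi(\widehat\Sigma)=c(\sigma)+c(\tau)-n+c(\tau^{-1}\sigma),$$
and the total exponent of $\gamma$ is $n-c(\tau^{-1}\sigma)$. Every component of $\widehat\Sigma$ contains a disk of $\Sigma_{\sigma,1}$, and so carries the label $e$. Thus each $\gamma$ acts as $\eps$. On the one-dimensional Frobenius algebra $\k e$, a closed connected surface of genus $h$ has the value $\theta(e)^{1-h}=D^{2-2h}$. The total is $\eps^{\,n-c(\tau^{-1}\sigma)}D^{\chi(\widehat\Sigma)}$, as claimed.
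\end{proof}

\subsection{Fillings by pairs of pants}

Now take $m=3n$, and divide the points into $n$ ordered triples. For $\sigma\in S_n$, let $E^{(3)}_\sigma$ be the braid exterior for the permutation that permutes the triples by $\sigma$ and preserves the order within them. Glue a copy of $P_3\times[0,1]$ to each triple of walls, along $\del P_3\times[0,1]$, by a fixed identification of $\del P_3$ with three copies of $S^2$. We obtain a four-manifold $W'_\sigma$. Its boundary is the union of $N_{3n}$ and $2n$ copies of $P_3$, and does not depend on $\sigma$. This boundary is glued from $2n+1$ punctured three-spheres along $6n$ two-spheres, so it is
$$Y'_n\cong\#^{4n}(S^1\times S^2).$$

We denote the product in $R$ by $\cdot$ and its trace, which is given by $D^3\times S^1$, by $\theta_R$. Thus $\theta_R(x\cdot y\cdot z)$ is the value of $P_3\times S^1$, with three incoming boundary components, on $x\otimes y\otimes z$.

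\begin{lemma}\label{lem:triple}
Let $e,e',e''\in B$ be even idempotents on which $\gamma$ acts by the signs $\eps,\eps',\eps''$. Put $\eta=\eps\eps'\eps''$ and $x=\theta_R(e\cdot e'\cdot e'')$. There are vectors $v'_\sigma\in Z(Y'_n)$ and functionals $\phi'_\tau$ on $Z(Y'_n)$, for $\sigma,\tau\in S_n$, such that
$$\phi'_\tau(v'_\sigma)=\eta^n\,(\eta x)^{c(\tau^{-1}\sigma)}.$$
\end{lemma}

\begin{proof}
In each copy of $P_3\times[0,1]$ in $W'_\sigma$, take three spheres at level $1/2$, parallel to the boundary components of $P_3$. Label them by $e,e',e''$. We parametrize them so that, in $P_3\times S^1$ with product caps attached, they are parallel to the cores of the caps. This defines $v'_\sigma$. Let $\phi'_\tau$ be given by the unlabelled manifold $\ol W{}'_\tau$.

The closed manifold $W'_\sigma\cup\ol W{}'_\tau$ is the union of a closed braid exterior and one copy of $P_3\times S^1$ for each cycle of $\tau^{-1}\sigma$. For a cycle of length $\ell$, each of the three corresponding components of the closed braid has $\ell$ strands. Apply Lemma~\ref{lem:cap}, and move the labelled spheres into the caps. The three caps then carry $e^\ell\gamma^{\ell-1}=\eps^{\ell-1}e$ and the analogous multiples of $e'$ and $e''$. So the cycle contributes $\eta^{\ell-1}x$. Multiplying over all cycles gives the formula.
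\end{proof}

\section{The two algebras of $S^2\times S^1$}\label{sec:algebras}

We continue to assume that $Z$ is normalized. If the $n!\times n!$ matrix of pairings in one of the lemmas above is invertible, then the corresponding state space has dimension at least $n!$. To exploit this we need the following fact.

\begin{lemma}\label{lem:gram}
If $\k$ has characteristic zero and $x\in\k$ is not an integer, then the matrix $\bigl(x^{c(\tau^{-1}\sigma)}\bigr)_{\sigma,\tau\in S_n}$ is invertible.
\end{lemma}

\begin{proof}
This is the matrix of multiplication by $\sum_\pi x^{c(\pi)}\pi$ on $\k[S_n]$. By Jucys \cite{Jucys}, this element equals $\prod_{j=1}^n(x+J_j)$, where $J_j=\sum_{i<j}(i\ j)$, and the eigenvalues of each $J_j$ are integers.
\end{proof}

\subsection{Nilpotent elements}

The first step is valid in every characteristic.

\begin{proposition}\label{prop:reduced}
Suppose that $\dim Z(Y_n)<n!$ for some $n$. Then $B$ is reduced. Hence it is concentrated in even degree, and has a basis of orthogonal idempotents.
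\end{proposition}

\begin{proof}
Suppose that the ideal $J$ of nilpotent elements is nonzero. Since the trace is nondegenerate, there is $y\in J$ with $\theta(y)\ne0$. If the characteristic is not two, then $J$ is a graded subspace and $\theta$ is even, so we may take $y$ to be even. Let $j$ be maximal with $\theta(y^j)\ne0$, and put $b=y^j$. Then $\theta(b)\ne0$, while $\theta(b^\ell)=0$ for all $\ell\ge2$. By Lemma~\ref{lem:pair}(i),
$$\phi_{\tau,\tau}\bigl(v_{\sigma,\sigma}(b)\bigr)=\begin{cases}\theta(b)^n&\text{if }\sigma=\tau,\\0&\text{otherwise.}\end{cases}$$
The $n!$ vectors $v_{\sigma,\sigma}(b)$ are therefore linearly independent, a contradiction.
\end{proof}

\subsection{Positivity}

For the rest of this section, $\k$ has characteristic zero. When $B$ is reduced, we denote its primitive idempotents by $e_1,\dots,e_r$, and we put $t_i=\theta(e_i)$.

\begin{proposition}\label{prop:square}
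Suppose that $\dim Z(Y_n)<n!$ for some $n$. Then each $t_i$ is the square of a nonzero integer. In particular, $Z(S^2\times S^2)$ is a positive integer.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:reduced}, Lemma~\ref{lem:pair}(ii) applies to $e=e_i$, with $D^2=t_i$. After rescaling its rows and columns by nonzero factors, the matrix of pairings is $\bigl((\eps D)^{c(\tau^{-1}\sigma)}\bigr)$. This matrix is singular because $\dim Z(Y_n)<n!$. By Lemma~\ref{lem:gram}, $D$ is an integer. Finally, \eqref{eq:w} gives $Z(S^2\times S^2)=\sum_it_i$.
\end{proof}

\begin{remark}
Using Lemma~\ref{lem:pair}(i) alone, we would only learn that the $t_i$ are integers, and their sum might vanish. The square root appears because in $W_{\sigma,1}$ only one end of each tube is permuted. In the gauge theory of a finite group $G$, the numbers $t_i$ are the squares of the dimensions of the irreducible representations, and their sum is $|G|$.
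\end{remark}

\subsection{The fusion algebra}

\begin{proposition}\label{prop:fusion}
If $Z$ has moderate growth, then $R$ is a product of copies of $\k$.
\end{proposition}

\begin{proof}
For large $n$, both $Z(Y_n)$ and $Z(Y'_n)$ have dimension less than $n!$. By Propositions~\ref{prop:reduced} and~\ref{prop:square}, the commutative algebra $R$ is even and has the basis $e_1,\dots,e_r$, and the $t_i$ are positive integers. By Lemmas~\ref{lem:triple} and~\ref{lem:gram},
\begin{equation}\label{eq:integral}
\theta_R(e_i\cdot e_j\cdot e_l)\in\zz\quad\text{for all }i,j,l.
\end{equation}

Let $x\mapsto x^*$ be the involution of $Z(S^2\times S^1)$ induced by reflecting both factors. It is an automorphism of both $B$ and $R$, because the two- and three-dimensional pairs of pants have reflections that preserve each boundary component. In particular it permutes the $e_i$.

The Frobenius pairings of $B$ and $R$ are both given by the cylinder $S^2\times S^1\times[0,1]$. For $B$, one end is turned into an incoming end by a reflection of $S^1$; for $R$, by a reflection of $S^2$. Hence $\theta_R(x\cdot y^*)=\theta(xy)$, and
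\begin{equation}\label{eq:positive}
\theta_R(e_i\cdot e_j^*)=\delta_{ij}\,t_i.
\end{equation}

Let $R_\qq$ be the rational span of the $e_i$. By \eqref{eq:positive}, the coefficient of $e_l$ in $e_i\cdot e_j$ is $\theta_R(e_i\cdot e_j\cdot e_l^*)/t_l$, which is rational by \eqref{eq:integral}. Thus $R_\qq$ is a $\qq$-algebra with $R_\qq\otimes\k=R$. It is preserved by $*$, and the form $\theta_R(x\cdot y^*)$ is positive definite on it. In particular, a nonzero element $y=y^*$ of $R_\qq$ has $y\cdot y\neq0$, and by iteration it is not nilpotent. If $x\in R_\qq$ is nilpotent, then so is $y=x\cdot x^*$. Hence $y=0$, and so $x=0$. Therefore $R_\qq$ is a product of number fields, and $R$ is a product of copies of $\k$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Lens spaces}

\begin{lemma}\label{lem:lens}
Let $Z$ be a field theory for which $R$ is a product of copies of $\k$. Then $\dim Z(L)\le\dim R$ for every lens space $L$.
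\end{lemma}

\begin{proof}
For solid tori $V,V'$ whose boundaries are identified with $T^2$, put $H(V,V')=Z(\ol V\cup V')$. These are the morphism spaces of a category. Composition is given by the product of $T^2$ with a hexagon, with $V\times[0,1]$, $V'\times[0,1]$ and $V''\times[0,1]$ attached along alternate sides. The manifold $V\times[0,1]$ gives both the identity of $V$ and a trace on $H(V,V)$.

Composition followed by the trace is the pairing between $H(V,V')$ and $H(V',V)$ given by the cylinder on $\ol V\cup V'$, so it is perfect. Moreover $H(V,V)\cong R$ as algebras, because the product of $S^1$ with a hexagon, with three copies of $D^2\times[0,1]$ attached, is $P_3$.

Write $L=\ol V\cup V'$. Let $u\in H(V,V)$ and $u'\in H(V',V')$ be primitive idempotents, and let $f\in u'H(V,V')u$ be nonzero and homogeneous. Since the pairing is perfect, there is $g\in uH(V',V)u'$ with $gf\neq0$. This composite lies in $\k u$, so we may assume that $gf=u$. Then $fg$ is a nonzero idempotent in $\k u'$, so $fg=u'$. Thus $f$ is an isomorphism between the summands $u$ and $u'$, and $u'H(V,V')u$ is one-dimensional.

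For a given $u$, this can happen for at most one $u'$, because distinct primitive idempotents of the commutative algebra $H(V',V')$ define non-isomorphic summands. Summing over $u$ gives $\dim Z(L)\le\dim R$.
\end{proof}

\subsection{The obstruction theorems}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Decompose $Z$ as in Lemma~\ref{lem:reduce}. Each $Z_a$ has state spaces no larger than those of $Z$, and $R$ is the product of the corresponding algebras for the $Z_a$. Normalizing $Z_a$ changes neither these dimensions nor its algebra $R$, since $\chi(P_3\times S^1)=0$. It multiplies the invariants of homeomorphic four-manifolds by the same nonzero factor. So we may assume that $Z$ is normalized.

Suppose that $\dim Z(\#^{2n}(S^1\times S^2))<n!$ for some $n$. By Proposition~\ref{prop:square}, the number $w=Z(S^2\times S^2)$ is nonzero. Let $X$ and $X'$ be as in (b). By a theorem of Gompf \cite{Gompf}, extending that of Wall \cite{Wall} in the simply connected case, there is an orientation-preserving diffeomorphism
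$$X\#^j(S^2\times S^2)\cong X'\#^j(S^2\times S^2)$$
for some $j$. By \eqref{eq:cut} we get $w^jZ(X)=w^jZ(X')$, so $Z(X)=Z(X')$. This proves the second assertion of the theorem. It also proves (b) when $Z$ has moderate growth. In that case (a) is Proposition~\ref{prop:fusion}, and (c) follows from Lemma~\ref{lem:lens}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Proposition~\ref{prop:growth} with Theorem~\ref{thm:dichotomy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hat}]
Recall from \cite{OS} that $\HFh(\#^m(S^1\times S^2);\k)$ has dimension $2^m$ for $m\ge0$, that $\HFh(S^1\times S^2;\k)$ has one generator of each parity, and that $\HFh(L(3,1);\k)$ has dimension three. A field theory with these dimensions has moderate growth and a one-dimensional algebra of local operators, so we may assume it is normalized. By Proposition~\ref{prop:reduced}, the space $Z(S^1\times S^2)$ is purely even, which proves the first assertion. In characteristic zero, Theorem~\ref{thm:dichotomy} gives $\dim Z(L(3,1))\le2$, which proves the second.
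\end{proof}

\begin{remark}
The hypothesis on $Z(S^3)$ enters through \eqref{eq:cut}, applied to three-spheres that are in general non-separating. This is where a theory defined only on connected cobordisms, such as the hat theory, escapes the argument. Characteristic zero is needed for Lemma~\ref{lem:gram} and for the positivity of the $t_i$. In characteristic $p$, a sum of squares may vanish, and we do not know whether Theorem~\ref{thm:main} holds there.
\end{remark}

\end{document}
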